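# The Complexity of Autoepistemic Reasoning for Classes of Dependency Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stable expansions of an autoepistemic theory solve a system of fixed-point equations, one for each module of the theory. We determine the dependency digraphs on which such systems are tractable. The answer is given by *closure width*, a parameter that generalizes both treewidth and the directed feedback vertex number. Fix any finite set of connectives and any recursively enumerable class of digraphs, and let modules have logarithmic size. Then expansion existence, brave reasoning, cautious reasoning and counting take polynomial time if disjunction is not expressible or closure width is bounded. In all other cases they are hard for W[1] or its complementary or counting analogue. As a second contribution we show that, under the Exponential Time Hypothesis, closure width gives the optimal exponent of the running time for every single digraph, up to polylogarithmic factors. The results extend to fixed points of automata networks.

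## 1 Introduction

Non-monotonic logics describe agents who draw conclusions from a lack of information. In Moore's autoepistemic logic [23], the formula $L\varphi$ says that the agent believes $\varphi$. The belief sets that are justified by the premises and by introspection are called *stable expansions*. One asks whether an expansion exists, whether a formula lies in some or in all expansions, and how many expansions there are. Gottlob [12] showed that the decision problems are complete for the second level of the polynomial hierarchy.

Creignou, Meier, Thomas and Vollmer [6] searched for the sources of this hardness and classified all four problems by the permitted connectives. They found that intractability begins as soon as disjunction is expressible. Disjunction is already needed for the rule "$p$, unless $q$ is believed", that is, $p\lor Lq$. Tractable fragments with such rules must therefore restrict the way in which premises depend on one another.

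Two incomparable restrictions of this kind are well known. One is acyclicity, as in stratified theories [25] and in logic programs with small backdoors to acyclicity [10]. The other is bounded treewidth [22]. The usual directed analogues of treewidth do not make logic programs tractable [2]. For fixed points of Boolean systems, Kosub [16] and Homan and Kosub [14] classified pairs of a clone and a minor-closed class of *undirected* graphs. For constraint satisfaction, treewidth is known to be the right parameter: it characterizes the tractable classes of primal graphs [13], and it gives the optimal exponent up to a logarithmic factor [20,5]. These lower bounds fail for fixed-point equations, because an acyclic system is easy whatever its treewidth.

In this paper we prove the corresponding theorems for directed dependencies. We view a theory as a network of modules that consult each other's beliefs, much as in multi-context systems [3]. Take a tree decomposition of the network, and charge each bag only for the number of modules that must be guessed in order to compute all its beliefs. The optimal charge is the *closure width* $w$. For modules of size $\ell$ we show the following.

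1. All four problems can be solved in time $2^{O(\ell w\log w\log\log w)}n^{O(1)}$. No decomposition has to be supplied.
2. If disjunction is expressible, then every recursively enumerable class of unbounded closure width is W[1]-hard, already for $\ell=O(\log n)$.
3. Under the Exponential Time Hypothesis, no digraph of large closure width admits running time $2^{\gamma\ell w/(\log^2w\log\log w)}n^{O(1)}$ for such connectives. Here $\gamma>0$ is an absolute constant.

Together with [6], this classifies every pair of a set of connectives and a recursively enumerable class of digraphs. The reductions are parsimonious, so the counting problem is classified as well.

The idea of not charging for determined variables is not new. It underlies Darwiche's causal treewidth [7] and the degree-aware widths of database theory [1]. The sets that carry information in our reductions are analogues of the colour classes of Gottlob, Lee, Valiant and Valiant [11]. They also occur in the embeddings of Deeds et al. [8], who characterize *linear-time* query evaluation under functional dependencies. Beyond linear time, the known upper and lower bounds under functional dependencies do not match in general [4]. Our contribution is a duality for systems with one equation per variable: if no decomposition of small width exists, then an arbitrary computation can be embedded. Its core is a Menger-type theorem for connections that must draw their information from directed cycles (Lemma 4.2).

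Sections 2 and 3 collect the tools we use and define modular theories. Section 4 treats the decision problems and Section 5 the counting problem. Section 6 discusses what remains open.

## 2 Preliminaries

For W[1], #W[1] and parameterized reductions see [15]. Deciding whether a graph has a $p$-clique is W[1]-hard with parameter $p$, and counting $p$-cliques is #W[1]-hard. The Exponential Time Hypothesis (ETH) implies that, for some $\varepsilon>0$, 3SAT with $m$ clauses cannot be decided in time $O(2^{\varepsilon m})$ [17]. Logarithms have base 2 unless indicated.

For a finite set $B$ of Boolean functions, $[B]$ is the clone generated by $B$. There are seven possibilities for $[B\cup\{0,1\}]$:

| Clone | Functions | Contains $\lor$ |
|---|---|---|
| $\mathsf{BF}$ | all | yes |
| $\mathsf M$ | monotone | yes |
| $\mathsf V$ | disjunctions and constants | yes |
| $\mathsf L$ | affine | no |
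| $\mathsf E$ | conjunctions and constants | no |
| $\mathsf N$ | essentially unary | no |
| $\mathsf I$ | projections and constants | no |

In the first three cases we say that $B$ *expresses disjunction*.

Digraphs are finite and may have loops, which count as cycles. A *feedback vertex set* meets every directed cycle. A *packing* assigns nonnegative weights to vertex sets. Its *value* is the total weight, and its *congestion* is the largest total weight of the sets containing one vertex. An *integral* packing has integer weights, and we regard it as a family with repetitions. A *cycle packing* is a packing of directed cycles with congestion at most 1.

**Theorem 2.1.**

1. (Reed, Robertson, Seymour, Thomas [26]) There is a nondecreasing function $\tau$ such that a digraph whose integral cycle packings have value at most $x$ has a feedback vertex set of size at most $\tau(x)$.
2. (Seymour [29]; Even, Naor, Schieber, Sudan [9]) Let $\sigma(x)=c_0\log(x+4)\log\log(x+4)$ for a suitable constant $c_0\ge1$. A digraph whose cycle packings have value at most $x$ has a feedback vertex set of size at most $x\sigma(x)$. Such a set can be found in polynomial time.
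3. (Mader [19]) A graph without a $K_p$ minor has average degree less than $2^{p-1}$. In particular, if it has $n$ vertices, it has at most $2^pn$ edges and an independent set of size at least $n/2^p$.

We also use an elementary fact twice.

**Lemma 2.2.** Let $0<h\le n/3$. If an $n$-element set is partitioned into classes of size at most $n-h$, then the classes can be arranged in two groups with at least $h$ elements each.

*Proof.* If some class has at least $h$ elements, take it as one group. Otherwise collect classes until $h$ elements are reached, which uses fewer than $2h$ elements. ∎

## 3 Autoepistemic Logic

Autoepistemic $B$-formulae are built from propositions, the connectives in $B$ and the unary operator $L$. Entailment treats formulae $L\varphi$ as atoms. A *theory* $\Sigma$ is a finite set of formulae, its *premises*. A set $\Delta$ is a *stable expansion* of $\Sigma$ if it is the deductive closure of
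$$\Sigma\cup\{L\varphi\mid\varphi\in\Delta\}\cup\{\neg L\varphi\mid\varphi\notin\Delta\}.$$

The subformulae of $\Sigma$ of the form $L\varphi$ are its *beliefs*. Let $\alpha$ assign truth values to the beliefs, and let $\varphi^\alpha$ result from $\varphi$ by replacing its outermost beliefs with their values. Call $\alpha$ *full* if for every belief $L\varphi$ we have $\alpha(L\varphi)=1$ exactly when $\Sigma^\alpha\models\varphi^\alpha$.

**Lemma 3.1** (Niemelä [24]). Stable expansions correspond bijectively to full assignments. A propositional formula belongs to the expansion of $\alpha$ iff it follows from $\Sigma^\alpha$.

Thus there is at most one inconsistent expansion. It exists iff $\Sigma^\alpha$ is unsatisfiable for the constant assignment $\alpha=1$.

**Definition 3.2.** Let $D$ be a digraph with vertex set $V$. A *theory on $D$* is a theory in which every premise, proposition and belief has an *owner* in $V$, subject to the following condition. If $v$ owns the premise $\varphi$ or the belief $L\varphi$, then

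- $v$ owns the propositions that occur in $\varphi$ outside the scope of $L$, and
- the outermost beliefs in $\varphi$ are owned by in-neighbours of $v$.

What $v$ owns is its *module*, and $\Sigma_v$ is the set of its premises. The *module size* is the least $\ell\ge1$ such that each vertex owns at most $\ell$ propositions and at most $\ell$ beliefs.

The number of premises is not restricted. Every theory is a theory on some digraph: group the premises and beliefs as the first condition requires, and draw the arcs that the second requires. For instance, $p\lor Lq$ gives an arc from the owner of $q$ to the owner of $p$.

A *state* $\xi_v$ of $v$ is an assignment to the beliefs owned by $v$. The states of the in-neighbours $N^-(v)$ determine $\Sigma_v^\alpha$, and they determine $\varphi^\alpha$ for each belief $L\varphi$ of $v$. They are the arguments of a partial function $f_v$. This function is undefined if $\Sigma_v^\alpha$ is unsatisfiable. Otherwise it returns the state in which $L\varphi$ is true iff $\Sigma_v^\alpha\models\varphi^\alpha$. It can be evaluated in time $2^\ell n^{O(1)}$, where $n$ is the length of the theory together with its digraph.

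**Lemma 3.3.** The consistent stable expansions of a theory on $D$ correspond bijectively to the solutions of
$$\xi_v=f_v\big((\xi_u)_{u\in N^-(v)}\big)\qquad(v\in V).\tag{1}$$

*Proof.* The sets $\Sigma_v^\alpha$ have disjoint sets of propositions. So $\Sigma^\alpha$ is satisfiable iff each of them is. In that case, a formula over the propositions of $v$ follows from $\Sigma^\alpha$ iff it follows from $\Sigma_v^\alpha$. Now apply Lemma 3.1. ∎

A single module with a loop can hold an arbitrary theory, so we must account for the module size. As with the domain of a constraint satisfaction problem, we give $2^\ell$ in unary. This amounts to considering modules of logarithmic size. Let $\mathcal C$ be a class of digraphs.

> **Problem:** $\mathrm{EXP}(B,\mathcal C)$
> **Input:** A $B$-theory $\Sigma$ on a digraph $D\in\mathcal C$, and $2^\ell$ in unary
> **Question:** Does $\Sigma$ have a stable expansion?

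The problems $\mathrm{BRAVE}(B,\mathcal C)$ and $\mathrm{CAUT}(B,\mathcal C)$ also receive a propositional $B$-formula over the propositions of one module. They ask whether it belongs to some expansion and to every expansion, respectively. In parameterized statements the parameter is the size of $D$.

We now define the width. The *family* of $v$ is $\{v\}\cup N^-(v)$. The *moral graph* $G$ of $D$ joins two distinct vertices if they lie in a common family. The *closure* $\mathrm{cl}(X)$ is the least superset of $X\subseteq V$ that contains every vertex all of whose in-neighbours belong to it. In a solution of (1), the states on $X$ determine those on $\mathrm{cl}(X)$.

**Definition 3.4.** The *closure width* $w(D)$ is the least $w$ such that $G$ has a tree decomposition in which every bag is contained in $\mathrm{cl}(X)$ for some set $X$ of at most $w$ vertices. The set $X$ may depend on the bag and need not lie in it.

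Clearly $w(D)\le\mathrm{tw}(G)+1$. The closure of a feedback vertex set is $V$, so $w(D)$ is also at most the feedback vertex number. It can be much smaller than both. Orient an $r\times r$ grid rightwards and downwards, put a loop on its source, and give every grid vertex a new out-neighbour with a loop. The treewidth is at least $r$ and the feedback vertex number is $r^2+1$. But $w(D)\le2$, as witnessed by bags that consist of the grid and one new vertex.

## 4 Complexity Results

Throughout, $D$ is a digraph with vertex set $V$ and moral graph $G$. We begin with four lemmas on the sets along which a truth value can be shared.

A *channel* is a nonempty set $S\subseteq V$ that is connected in $G$ and in which every vertex has an in-neighbour in $S$. The union of two intersecting channels is a channel. An *$I$–$J$ channel* is a channel that meets both $I$ and $J$. Let $\kappa(I,J)$ be the least size of a set that meets all $I$–$J$ channels.

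**Lemma 4.1.** A channel that avoids $X$ avoids $\mathrm{cl}(X)$. Every component of $G-\mathrm{cl}(X)$ is a channel.

*Proof.* Build $\mathrm{cl}(X)$ from $X$ one vertex at a time. No vertex of the channel can be the first of it to be added, since it has an in-neighbour in the channel. For the second claim, a vertex outside $\mathrm{cl}(X)$ has an in-neighbour outside $\mathrm{cl}(X)$, which is equal or adjacent to it in $G$. ∎

A channel may change direction many times, and it may need a new cycle at each change. The next lemma supplies all these cycles from one maximum packing. The use of two copies of each vertex resembles the Bayes-ball construction [30].

**Lemma 4.2.** Let $I,J\subseteq V$.

1. There is an integral packing of $I$–$J$ channels of congestion at most 3 whose value $F$ satisfies $\kappa(I,J)\le F+\tau(F)$.
2. There is a packing of $I$–$J$ channels of congestion at most 3 and value $F\le\min\{|I|,3\kappa(I,J)\}$, together with a set $X$ of size at most $F\sigma(F)$ that meets all $I$–$J$ channels. The set $X$ can be computed in polynomial time.

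*Proof.* Let $z$ be a cycle packing of maximum value. For (1) we maximize over integral packings, and for (2) over all packings.

Construct a network with a source, a sink, nodes $v^-$ and $v^+$ of capacity 1 for each $v\in V$, and a node $C$ of capacity $z(C)$ for each cycle with $z(C)>0$. Its arcs have unlimited capacity and are the following:

- source $\to v^-$ for $v\in I$, and $v^+\to$ sink for $v\in J$;
- $v^-\to u^-$ and $u^+\to v^+$ for every arc $(u,v)$ of $D$;
- $v^-\to C\to v^+$ for $v\in C$;
- $u^+\to v^-$ whenever $u$ and $v$ are adjacent in $G$.

Given a path from source to sink, let $S$ consist of all $v$ such that the path contains $v^-$, $v^+$ or a cycle through $v$. This set is connected in $G$ and meets $I$ and $J$. The successor of $v^-$ on the path contributes an in-neighbour of $v$ to $S$. So do the predecessor of $v^+$ and any cycle through $v$. Hence $S$ is an $I$–$J$ channel.

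Decomposing a maximum flow into paths therefore gives a packing of $I$–$J$ channels of the same value $F$. It is integral if $z$ is. Its congestion at $v$ is at most $1+1+\sum_{C\ni v}z(C)\le3$. The bounds $F\le|I|$ and $F\le3\kappa(I,J)$ follow.

Let $Q$ be a node cut of capacity $F$, and let $R$ be the set of nodes reachable from the source after deleting $Q$. Put
$$Y=\{v\mid v^-\in Q\text{ or }v^+\in Q\},\qquad U=\{v\mid v^-\in R,\ v^+\notin R\cup Q\}.$$
If a cycle $C$ with $z(C)>0$ contains some $v\in U$, then the arcs $v^-\to C\to v^+$ force $C\in Q$. So the packed cycles that meet $U$ have total weight at most $F-|Y|$. We could exchange them for any cycle packing of $D[U]$. By maximality of $z$, cycle packings of $D[U]$ of the kind under consideration have value at most $F-|Y|$.

Let $Z$ be the feedback vertex set of $D[U]$ given by Theorem 2.1, and put $X=Y\cup Z$. Then $|X|\le F+\tau(F)$ in case (1), and $|X|\le F\sigma(F)$ in case (2).

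It remains to show that an $I$–$J$ channel $S$ avoiding $Y$ meets $Z$. Take a path $v_0,\dots,v_r$ from $I$ to $J$ in $G[S]$. We have $v_0^-\in R$. If $v_i^-\in R$ and $v_i\notin U$, then $v_i^+\in R$, and hence $v_{i+1}^-\in R$ if $i<r$. Since $v_r^+\notin R$, the path meets $U$.

Next let $v\in S\cap U$, and let $u\in S$ be an in-neighbour of $v$. The arcs $v^-\to u^-$ and $u^+\to v^+$, together with $u\notin Y$, show that $u\in U$. Thus every vertex of the nonempty set $S\cap U$ has an in-neighbour in it. This set contains a cycle and so meets $Z$.

In case (2), an optimal $z$ of polynomial support is found by linear programming, since the dual has a shortest-cycle separation oracle. All remaining steps take polynomial time. ∎

Let $W\subseteq V$ have size $k$. A *split* of $W$ is a set $Y$ with $|Y|<k$ such that $|Y|+|W\cap K|<k$ for each component $K$ of $G-\mathrm{cl}(Y)$. Call $W$ *linked* if $\kappa(I,J)\ge\min\{|I|,|J|\}$ for all $I,J\subseteq W$. The following recursion adapts that of Robertson and Seymour [28].

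**Lemma 4.3.** Let $k\ge1$.

1. If $I,J\subseteq W$ and $Y$ meets all $I$–$J$ channels with $|Y|<\min\{|I|,|J|\}$, then $Y$ is a split of $W$.
2. If every $k$-set has a split, then $w(D)<2k$. A witnessing decomposition can be built in polynomial time from splits of at most $|V|$ sets.

In particular, if $w(D)\ge2k$, then $D$ has a linked set of size $k$.

*Proof.* For (1), every component of $G-\mathrm{cl}(Y)$ is a channel avoiding $Y$, so it misses $I$ or $J$.

For (2) we may assume $|V|\ge k$. Let $|X|<k$, let $C$ be a component of $G-\mathrm{cl}(X)$, and let $N(C)$ be its set of outside neighbours in $G$. By induction on $|C|$, we decompose $G[C\cup N(C)]$ so that the root bag contains $N(C)$ and each bag lies in the closure of fewer than $2k$ vertices.

Choose a $k$-set $W$ that contains $X$ and a vertex of $C$. Let $Y$ be a split of $W$, and put $Z=W\cup Y$. The root bag is $(C\cup N(C))\cap\mathrm{cl}(Z)$. It contains $N(C)$, because $N(C)\subseteq\mathrm{cl}(X)$.

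Let $C'$ be a component of $G[C\setminus\mathrm{cl}(Z)]$. It is smaller than $C$ and is a component of $G-\mathrm{cl}(Z)$. Let $K$ be the component of $G-\mathrm{cl}(Y)$ containing $C'$, and put $X'=Y\cup(W\cap K)$. Then $|X'|<k$.

Since $Y\subseteq X'\subseteq Z$, the set $C'$ lies in a component $C''\subseteq K$ of $G-\mathrm{cl}(X')$. The channel $C''$ avoids $Z$, and hence avoids $\mathrm{cl}(Z)$. So $C''=C'$, and the induction hypothesis applies to $X'$ and $C'$. Attach the resulting decompositions to the root bag, which contains every $N(C')$.

Finally, attach the decompositions for the components of $G-\mathrm{cl}(\emptyset)$ to a bag $\mathrm{cl}(\emptyset)$. Each recursive call removes a vertex of its own component, so there are at most $|V|$ calls. ∎

The last lemma turns channels into theories. Its dual-rail encoding and its treatment of constants build on [6].

**Lemma 4.4.** Let $B$ express disjunction, and let $\psi$ be a CNF formula without empty clauses. Suppose that

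- each variable $x$ is assigned a channel $S_x$;
- each clause is placed at a vertex that lies in $S_x$ for all its variables $x$;
- each vertex lies in $S_x$ for at most $c$ variables $x$.

Then one can construct in polynomial time a $B$-theory on $D$ of module size at most $2c+2$ whose stable expansions correspond bijectively to the models of $\psi$. All these expansions are consistent.

*Proof.* First let $B=\{\lor\}$. For each $x$ and $v\in S_x$, fix an in-neighbour $\pi_x(v)\in S_x$. Give $v$ the propositions $x_v,\bar x_v$, and the beliefs $Lx_v,L\bar x_v$ if they occur. The premises of a vertex $v$ are:

- (a) $x_v\lor L\bar x_{\pi_x(v)}$ and $\bar x_v\lor Lx_{\pi_x(v)}$, for each $x$ with $v\in S_x$;
- (b) $Lx_u\lor L\bar x_{u'}$, for each $x$ and all $u,u'\in N^-(v)\cap S_x$, including $u=u'$;
- (c) each clause placed at $v$, with every literal $x$ replaced by $Lx_{\pi_x(v)}$ and every literal $\neg x$ by $L\bar x_{\pi_x(v)}$.

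Making all atoms true satisfies the premises, so there is no inconsistent expansion.

Consider a solution of (1) and fix $x$. Write $\pi$ for $\pi_x$. The beliefs $Lx_v$ and $L\bar x_v$ occur exactly for those $v\in S_x$ that have an out-neighbour. Let $a_v$ and $b_v$ be their values. By (a),
$$a_v=\neg b_{\pi(v)},\qquad b_v=\neg a_{\pi(v)}.$$
By (b) with $u=u'$, no pair $(a_v,b_v)$ is $(0,0)$. The displayed equations then exclude $(1,1)$ as well. Hence $b_v=\neg a_v$ and $a_v=a_{\pi(v)}$. For the other vertices of $S_x$, define $a_v=a_{\pi(v)}$.

Now (b) shows that $a$ is constant on the intersection of $S_x$ with any family. As $S_x$ is connected in $G$, it is constant on $S_x$. We take this constant as the value of $x$. By (c), these values satisfy $\psi$. Conversely, each model of $\psi$ gives exactly one solution in this way.

For general $B$, write each disjunction as a balanced tree and replace $\lor$ by a fixed $B\cup\{0,1\}$-formula. The size grows polynomially. Give each $v$ two more propositions $\mathit{yes}_v,\mathit{no}_v$ and the premise $\mathit{yes}_v$. In the premises of $v$, replace the constant 1 by $\mathit{yes}_v$.

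If some $g\in B$ has $g(1,\dots,1)=0$, replace the constant 0 by $g(\mathit{yes}_v,\dots,\mathit{yes}_v)$. Otherwise replace it by $L\mathit{no}_u$ for some $u\in N^-(v)$. Such a $u$ exists whenever $v$ has a premise of type (a), (b) or (c), and $L\mathit{no}_u$ is false in every solution. In both cases the solutions are preserved, and making all atoms true still satisfies all premises. ∎

### 4.1 Expansion Existence

**Theorem 4.5.** Let $B$ be a finite set of Boolean functions and $\mathcal C$ a recursively enumerable class of digraphs.

- If $[B\cup\{0,1\}]$ is $\mathsf L$, $\mathsf E$, $\mathsf N$ or $\mathsf I$, then $\mathrm{EXP}(B,\mathcal C)$ is in P.
- If $\mathcal C$ has bounded closure width, then $\mathrm{EXP}(B,\mathcal C)$ is in P.
- In all other cases $\mathrm{EXP}(B,\mathcal C)$ is W[1]-hard.

In the next theorem, $n$ does not include the unary number $2^\ell$.

**Theorem 4.6.** Let $B$ be a finite set of Boolean functions, and write $w=w(D)$.

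- Expansion existence for $B$-theories on $D$ is decidable in time $2^{O(\ell(1+w\sigma(w)))}n^{O(1)}$, with $D$ part of the input. For fixed $D$, time $2^{(w+1)\ell}n^{O(1)}$ suffices.
- Assume ETH. There is an absolute constant $\gamma>0$ such that, if $B$ expresses disjunction and $D$ is any fixed digraph with $w\ge16$, the problem is not decidable in time $2^{\gamma\ell w/(\log^2w\log\log w)}n^{O(1)}$.

We prove both theorems through a series of propositions, starting with the algorithm.

**Proposition 4.7.** Given a decomposition witnessing $w(D)\le w'$, with the sets $X$ for its bags, the solutions of (1) can be counted in time $2^{(w'+1)\ell}n^{O(1)}$. Such a decomposition with $w'=O(1+w\sigma(w))$ can be computed in time $2^{O(w')}|V|^{O(1)}$.

*Proof.* Consider a bag $\beta\subseteq\mathrm{cl}(X)$. For each choice of states on $X$, compute the states on $\mathrm{cl}(X)$ by the functions $f_v$, and discard the choice if a value is undefined. Restrict the results to $\beta$ and remove duplicates. Then delete every row that violates the equation of a vertex whose family lies in $\beta$.

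The resulting table has at most $2^{w'\ell}$ rows and contains the restriction of every solution. Each family is a clique of $G$ and so lies in a bag. Hence the solutions are exactly the assignments whose restriction to each bag is in its table.

Root the tree and compute, for each row, its number of extensions to the subtree below. This number is the product, over the children, of the sum of the numbers of their compatible rows. By sorting on the shared vertices, the time is nearly linear in the table sizes.

To find a decomposition, let $k\ge2$ with $k>9w\sigma(3w)$, and let $|W|=k$. As in any tree decomposition, some bag $\beta$ of an optimal one leaves at most $k/2$ vertices of $W$ in each component of $G-\beta$. Partition $W$ according to these components, with singletons for $W\cap\beta$. Lemma 2.2 groups the classes into sets $I,J$ of size at least $k/3$.

Every $I$–$J$ channel meets $\beta$, so $\kappa(I,J)\le w$ by Lemma 4.1. Lemma 4.2(2) then computes a set of size at most $3w\sigma(3w)<k/3$, which is a split of $W$. We can find it by trying all $4^k$ pairs of subsets of $W$. Run the construction of Lemma 4.3 with this procedure for $k=2,3,\dots$ until it succeeds. ∎

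The propositions of a module matter only for evaluating $f_v$. If we bound just the number of beliefs per module, the algorithm works with an NP oracle. For bounded closure width and logarithmically many beliefs per module, expansion existence thus lies in $\mathrm P^{\mathrm{NP}}$.

We turn to hardness. The distinction between dense and sparse intersection graphs in the next proof is due to Reed and Wood [27]; see also [21].

**Proposition 4.8.** For every $p$ there is a $k$ such that every digraph with a linked set of size at least $k$ has a family of $p$ pairwise intersecting channels of congestion at most 3.

*Proof.* Suppose that $D$ has a linked set $W$ but no such family. We derive a contradiction if $|W|$ exceeds a bound depending only on $p$. Put $d=2^p$.

Take any family of $r$ channels of congestion at most 3. Its intersection graph has no $K_p$ minor, since the unions over the branch sets would form the excluded family. Theorem 2.1(3) gives:

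> (∗) The family has at most $dr$ intersecting pairs and at least $r/d$ pairwise disjoint members.

Put $h(q)=dq+\tau(dq)+1$. Linkedness, Lemma 4.2(1) and (∗) give:

> (∗∗) If $I,J\subseteq W$ have size at least $h(q)$, there are $q$ pairwise disjoint $I$–$J$ channels.

We claim that for all $j$ and $r$, if $W$ is large enough, there are $r$ disjoint channels that each contain at least $2^j$ vertices of $W$. For $j=0$, use (∗∗) with $I=J=W$.

For the step from $j$ to $j+1$, take $2h(dr)$ disjoint channels with at least $2^j$ vertices of $W$ each. Select one vertex of $W$ from each, and divide the selected vertices into halves $I$ and $J$. By (∗∗) there are $dr$ disjoint $I$–$J$ channels. For each of them, choose a vertex of $I$ and a vertex of $J$ in it, and add the two old channels containing these vertices.

No old channel is used twice. So we obtain $dr$ channels of congestion at most 2, each with at least $2^{j+1}$ vertices of $W$. By (∗), $r$ of them are disjoint. This proves the claim.

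Now let $q=2dp^4$. Take disjoint channels $P_1,\dots,P_p$ with at least $h(q)$ vertices of $W$ each. For $i<j$, let $\mathcal F_{ij}$ be a family of $q$ disjoint $P_i$–$P_j$ channels. By (∗), two such families together have at most $2dq$ intersecting pairs.

Choose $S_{ij}\in\mathcal F_{ij}$ uniformly and independently. Two given choices intersect with probability at most $2d/q=p^{-4}$, and there are fewer than $p^4$ pairs of choices. So for some outcome the $S_{ij}$ are pairwise disjoint. The channels $P_i\cup\bigcup_{j>i}S_{ij}$, for $1\le i\le p$, then intersect pairwise and have congestion at most 2. This is a contradiction. ∎

**Proposition 4.9.** If $B$ expresses disjunction and $\mathcal C$ is recursively enumerable with unbounded closure width, then there is a parsimonious parameterized reduction from the clique problem to $\mathrm{EXP}(B,\mathcal C)$.

*Proof.* Let a graph $H$ on $\nu\ge2$ vertices and a number $p\ge2$ be given. Enumerate $\mathcal C$ until a digraph $D$ appears that has pairwise intersecting channels $S_1,\dots,S_p$ of congestion at most 3. By Lemma 4.3 and Proposition 4.8, this search ends after a time depending only on $p$.

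Name the vertices of $H$ by bit strings of length $r=\lceil\log\nu\rceil$. Let $\psi$ have blocks $y^1,\dots,y^p$ of $r$ variables each. For $i<j$ and strings $a,b$, include the clause $y^i\ne a\lor y^j\ne b$ unless $a<b$ and $\{a,b\}$ is an edge of $H$. The models of $\psi$ correspond bijectively to the $p$-cliques.

Assign the channel $S_i$ to the variables of $y^i$, and place the clauses for $i,j$ at a vertex of $S_i\cap S_j$. Lemma 4.4 gives a theory with $\ell\le6r+2$. Hence $2^\ell=O(\nu^6)$. ∎

The bound on the exponent needs a quantitative form of this embedding. We follow Marx's strategy [20] of passing from a linked set to a concurrent flow, and we use region growing as in [18].

**Lemma 4.10.** Let $W$ be a linked set of size $k\ge8$, and put $\lambda=24\sigma(k)\lceil\log_{9/8}k\rceil$. There are a set $T\subseteq W$ with $|T|\ge k/4$ and numbers $a_s(v)\ge0$ for $s\in T$, $v\in V$, with the following properties.

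- $\sum_{s\in T}a_s(v)\le\lambda$ for every $v$.
- For all $s,s'\in T$ there is a rational probability distribution $\mu_{s,s'}$ on channels containing $s$ and $s'$, under which each $v$ is covered with probability at most $3(a_s(v)+a_{s'}(v))$.

*Proof.* A *star* is a set $W'\subseteq W$ of size at least $3k/4$, together with channels $S_s\ni s$, for $s\in W'$, that have a vertex in common. Let $y$ be any probability distribution on $V$. We first find a star with $\sum_{s\in W'}y(S_s)\le\lambda$.

Put $\delta=24\sigma(k)/k$ and $\rho=\lceil\log_{9/8}k\rceil$. Define a graph $H$ on $W$ by joining distinct vertices that lie in a common channel $S$ with $y(S)\le\delta$.

Let $I,J\subseteq W$ be disjoint and of size at least $k/8$. The packing of Lemma 4.2(2) has $F\le k$ and $F\sigma(F)\ge k/8$, so $F\ge k/(8\sigma(k))$. Its congestion is at most 3. By averaging, one of its channels has $y(S)\le3/F\le\delta$. Thus $H$ has an edge between $I$ and $J$.

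Now repeat the following until no vertex of $H$ remains. Pick a vertex, and let $N_i$ be the ball of radius $i$ around it in the remaining graph. Take the least $i$ with $|N_{i+1}|\le\frac98|N_i|$, which satisfies $i\le\rho$. Record $N_i$ as a cluster and delete $N_{i+1}$.

The clusters are pairwise nonadjacent and cover at least $8k/9$ vertices. If all had size below $3k/4$, then Lemma 2.2 would group them into two nonadjacent sets of size at least $k/8$, because $\frac89-\frac18>\frac34$. So some cluster $W'$ has at least $3k/4$ vertices.

For $s\in W'$, let $S_s$ be the union of the channels along a shortest path in $H$ from $s$ to the centre of the cluster. For the centre itself, use the channel of any incident edge. Then $y(S_s)\le\rho\delta$, and the sum of these weights is at most $k\rho\delta=\lambda$.

By the minimax theorem, there is a rational distribution on stars for which the numbers
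$$a_s(v)=\Pr[s\in W'\text{ and }v\in S_s]$$
satisfy $\sum_{s\in W}a_s(v)\le\lambda$ for every $v$. Let $T$ consist of all $s$ with $\Pr[s\in W']\ge2/3$. From $3k/4\le|T|+\frac23(k-|T|)$ we get $|T|\ge k/4$.

For $s,s'\in T$, both lie in $W'$ with probability at least $1/3$. Let $\mu_{s,s'}$ be the distribution of $S_s\cup S_{s'}$ conditioned on this event. It has the required property. ∎

**Proposition 4.11.** The lower bound of Theorem 4.6 holds.

*Proof.* Put $k=\lfloor w/2\rfloor$. Lemma 4.3 gives a linked set of size $k$, to which we apply Lemma 4.10. Since $D$ is fixed, the set $T$ and the distributions are constants of the reduction.

Let $\psi$ be a 3CNF formula with $m$ clauses. Distribute the clauses evenly over $T$. If a variable occurs in clauses placed at $s_1,\dots,s_j$, create the *requests* $(s_1,s_2),\dots,(s_{j-1},s_j),(s_j,s_1)$. Each vertex of $T$ occurs as an end of a request at most $6\lceil m/|T|\rceil\le24m/k+6$ times.

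If there are $N$ requests $(s,s')$, assign channels to them so that each channel $S$ is used at most $\lceil N\mu_{s,s'}(S)\rceil$ times. By Lemma 4.10, each vertex lies in the channels of at most
$$3\lambda\,(24m/k+6)+k^22^{|V|}$$
requests, where the last term accounts for rounding.

Let $S_x$ be the union of the channels of the requests of $x$. It is a channel, and it contains every vertex at which a clause with $x$ is placed. Lemma 4.4 gives a theory of length polynomial in $m$ with
$$\ell\le144\lambda m/k+O(1),$$
where the additive constant depends only on $D$.

An algorithm with running time $2^{e\ell}n^{O(1)}$, for $e\le\varepsilon k/(288\lambda)$, would therefore decide 3SAT in time $2^{\varepsilon m/2}m^{O(1)}$. This contradicts ETH. Finally, $k/\lambda=\Omega(w/(\log^2w\log\log w))$. ∎

The first item of Theorem 4.5 is proved in [6] for arbitrary theories. The other upper bounds follow from Proposition 4.7 and Lemma 3.3, since the inconsistent expansion can be tested module by module. Propositions 4.9 and 4.11 give the lower bounds. This completes the proofs of Theorems 4.5 and 4.6.

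Binary constraint satisfaction is a special case. Given an undirected graph $H$, take a looped vertex for each vertex of $H$, and a common out-neighbour of the two ends for each edge. This digraph has closure width $\mathrm{tw}(H)+1$, and (1) becomes a binary constraint problem on $H$. We recover the lower bound of [13] for binary constraints and, up to the factor $\sigma$, that of [20].

The lower bound also limits what can be achieved with modules of size 1. Let $D[r]$ arise from $D$ by replacing each vertex with $r$ copies, and each arc $(u,v)$ with all arcs from copies of $u$ to copies of $v$. The feedback vertex number, the treewidth of the moral graph plus one, and closure width all grow by at most a factor $r$ under this operation.

**Corollary 4.12.** Assume ETH. Let $\theta$ be a digraph parameter with $\theta(D[r])=O(r\,\theta(D))$. Suppose that expansion existence for $\{\lor\}$-theories of module size 1 is decidable in time $2^{O(\theta(D))}n^{O(1)}$. Then $\theta(D)=\Omega(w/(\log^2w\log\log w))$ for all $D$ with $w=w(D)\ge16$.

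*Proof.* Consider the $\{\lor\}$-theories of Lemma 4.4. Give each proposition of $v$, with its belief and its premise of type (a), to a separate copy of $v$. Give the other premises of $v$ to one further copy. This is a theory of module size 1 on $D[\ell+1]$. So the instances of Proposition 4.11 can be decided in time $2^{O(\ell\theta(D))}n^{O(1)}$, and the bound follows. ∎

### 4.2 Brave and Cautious Reasoning

**Theorem 4.13.** Let $B$ and $\mathcal C$ be as in Theorem 4.5.

- If $B$ does not express disjunction or $\mathcal C$ has bounded closure width, then $\mathrm{BRAVE}(B,\mathcal C)$ and $\mathrm{CAUT}(B,\mathcal C)$ are in P.
- Otherwise $\mathrm{BRAVE}(B,\mathcal C)$ is W[1]-hard and $\mathrm{CAUT}(B,\mathcal C)$ is co-W[1]-hard.

Both bounds of Theorem 4.6 hold for these problems.

*Proof.* Connectives that do not express disjunction are covered by [6]. For the other upper bounds, let the query $\varphi$ belong to the module of $v$. Let $N$ be the number of solutions of (1). Let $N_\varphi$ be their number after making $f_v$ undefined wherever $\Sigma_v^\alpha\not\models\varphi$. Proposition 4.7 computes both numbers.

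The query lies in some expansion iff $N_\varphi>0$ or the inconsistent expansion exists. It lies in every expansion iff $N_\varphi=N$.

For the lower bounds, use the theories of Lemma 4.4 with the auxiliary propositions added. Each of their expansions contains $\mathit{yes}_v$ and omits $\mathit{no}_v$. So $\mathit{yes}_v$ is a brave consequence iff an expansion exists, and $\mathit{no}_v$ is a cautious consequence iff none exists. ∎

## 5 Counting Complexity

The counting problem has the same input as expansion existence.

> **Problem:** $\#\mathrm{EXP}(B,\mathcal C)$
> **Input:** A $B$-theory $\Sigma$ on a digraph $D\in\mathcal C$, and $2^\ell$ in unary
> **Output:** The number of stable expansions of $\Sigma$

**Theorem 5.1.** Let $B$ and $\mathcal C$ be as in Theorem 4.5.

- If $B$ does not express disjunction or $\mathcal C$ has bounded closure width, then $\#\mathrm{EXP}(B,\mathcal C)$ is in FP.
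- Otherwise it is #W[1]-hard under parsimonious reductions.

Both bounds of Theorem 4.6 hold for counting.

*Proof.* The lower bounds follow from Propositions 4.9 and 4.11. Connectives that do not express disjunction are covered by [6]. In the remaining cases, count the solutions of (1) by Proposition 4.7, and add one if the inconsistent expansion exists. ∎

A module can reject its inputs by becoming inconsistent, but the classification does not depend on this ability. An *automata network* on $D$ is a system (1) with states in $\{0,1\}^\ell$ and *total* functions $f_v$, given by circuits. Let $D^\circ$ be the subdigraph induced by the vertices from which a cycle can be reached.

**Corollary 5.2.** Let $\mathcal C$ be recursively enumerable, and let $2^\ell$ be given in unary. The fixed points of automata networks on $\mathcal C$ can be counted in polynomial time if $w(D^\circ)$ is bounded on $\mathcal C$. Otherwise their existence is W[1]-hard and counting them is #W[1]-hard. Both bounds of Theorem 4.6 hold with $w=w(D^\circ)$.

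*Proof.* The vertex set of $D^\circ$ is closed under in-neighbours, and the rest of $D$ is acyclic. So each fixed point on $D^\circ$ extends uniquely to $D$, and Proposition 4.7 gives the upper bounds.

For the lower bounds, take the hard $\{\lor\}$-theories on $D^\circ$. Their partial functions have polynomial-size circuits, because substitution leaves only unit clauses and constants. We make the functions total using two more bits per vertex.

Choose an out-neighbour $\mathrm{succ}(v)$ in $D^\circ$ for each vertex $v$, and a root on each cycle of the map $\mathrm{succ}$. Where $f_v$ is undefined, let it return zeros. Let the bit $e_v$ be 1 iff $f_v$ was undefined or $e_u=1$ for some non-root $u$ with $\mathrm{succ}(u)=v$. These dependencies are acyclic, and every failure reaches a root.

On each cycle of $\mathrm{succ}$, a non-root copies a second bit $z$ from its predecessor. The root $v$, with predecessor $u$, sets $z_v$ to the conjunction of $\neg z_u$ and its newly computed $e_v$. Off these cycles, $z_v=0$. In a fixed point, $z$ is constant on each cycle, and the root's equation forces $z_v=e_v=0$. Hence the fixed points correspond bijectively to the original solutions. ∎

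## 6 Conclusion

The classification of Creignou, Meier, Thomas and Vollmer identifies the connectives that make autoepistemic reasoning hard. We have identified the dependency structures that do so. For modules of logarithmic size, and unless FPT = W[1], there are exactly two reasons for tractability: disjunction is missing, or closure width is bounded. The boundary is the same for existence, brave reasoning, cautious reasoning and counting. Under ETH, closure width also determines the exponent for each digraph up to polylogarithmic factors.

For a fixed digraph, our bounds on the exponent differ by a factor $O(\log^2w\log\log w)$. One logarithm comes from routing, as in Marx's theorem, and the rest comes from fractional cycle packings. We have not determined whether either loss is necessary.

Our lower bounds use modules of growing size or, equivalently, blow-ups of the given digraph. A classification for modules of size 1 on minor-closed classes of digraphs remains open. A natural first step would be to turn the channels of Proposition 4.8 into a finite list of grid-like obstructions.

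## References

1. M. Abo Khamis, H. Q. Ngo, D. Suciu. What do Shannon-type inequalities, submodular width, and disjunctive Datalog have to do with one another? PODS 2017.
2. B. Bliem, S. Ordyniak, S. Woltran. Clique-width and directed width measures for answer-set programming. ECAI 2016.
3. G. Brewka, T. Eiter. Equilibria in heterogeneous nonmonotonic multi-context systems. AAAI 2007.
4. F. Capelli, N. Carmeli, S. Mengel. Lexicographic direct access with functional dependencies. arXiv:2607.13875.
5. V. Cohen-Addad, É. Colin de Verdière, D. Marx, A. de Mesmay. Almost tight lower bounds for hard cutting problems in embedded graphs. arXiv:1903.08603.
6. N. Creignou, A. Meier, M. Thomas, H. Vollmer. The complexity of reasoning for fragments of autoepistemic logic. arXiv, 2010; ACM Trans. Comput. Log. 13(2), 2012.
7. A. Darwiche. Causal inference using tractable circuits. arXiv:2202.02891.
8. K. Deeds, T. C. Merkl, D. Paul-Pena, C. Seshadhri, V. Surianarayanan. Lower bounds and linear-time dichotomies for conjunctive queries with functional dependencies and partition constraints. arXiv:2612.07381.
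9. G. Even, J. Naor, B. Schieber, M. Sudan. Approximating minimum feedback sets and multicuts in directed graphs. Algorithmica 20, 1998.
10. J. K. Fichte, S. Szeider. Backdoors to tractable answer set programming. Artif. Intell. 220, 2015.
11. G. Gottlob, S. T. Lee, G. Valiant, P. Valiant. Size and treewidth bounds for conjunctive queries. J. ACM 59, 2012.
12. G. Gottlob. Complexity results for nonmonotonic logics. J. Log. Comput. 2, 1992.
13. M. Grohe, T. Schwentick, L. Segoufin. When is the evaluation of conjunctive queries tractable? STOC 2001.
14. C. M. Homan, S. Kosub. Dichotomy results for fixed point counting in Boolean dynamical systems. arXiv:0812.0283.
15. J. Flum, M. Grohe. Parameterized Complexity Theory. Springer, 2006.
16. S. Kosub. Dichotomy results for fixed-point existence problems for Boolean dynamical systems. arXiv:0801.3802.
17. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? J. Comput. Syst. Sci. 63, 2001.
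18. T. Leighton, S. Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. J. ACM 46, 1999.
19. W. Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. Math. Ann. 174, 1967.
20. D. Marx. Can you beat treewidth? Theory Comput. 6, 2010.
21. T. Masařík, M. Pilipczuk, P. Rzążewski, M. Sorge. Constant congestion brambles in directed graphs. arXiv:2103.08445.
22. A. Meier, J. Schmidt, M. Thomas, H. Vollmer. On the parameterized complexity of default logic and autoepistemic logic. arXiv:1110.0623.
23. R. C. Moore. Semantical considerations on nonmonotonic logic. Artif. Intell. 25, 1985.
24. I. Niemelä. Towards automatic autoepistemic reasoning. JELIA 1990.
25. I. Niemelä, J. Rintanen. On the impact of stratification on the complexity of nonmonotonic reasoning. J. Appl. Non-Class. Log. 4, 1994.
26. B. Reed, N. Robertson, P. Seymour, R. Thomas. Packing directed circuits. Combinatorica 16, 1996.
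27. B. Reed, D. R. Wood. Polynomial treewidth forces a large grid-like-minor. European J. Combin. 33, 2012.
28. N. Robertson, P. Seymour. Graph minors XIII. The disjoint paths problem. J. Combin. Theory Ser. B 63, 1995.
29. P. Seymour. Packing directed circuits fractionally. Combinatorica 15, 1995.
30. R. Shachter. Bayes-ball: the rational pastime. UAI 1998.
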